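\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\def\C{\mathbb{C}}\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}\def\N{\mathbb{N}}\def\P{\mathbb{P}}
\def\X{\mathfrak{X}}\def\I{\mathcal{I}}\def\F{\mathcal{F}}\def\G{\mathcal{G}}
\def\Sp{\mathrm{Sp}}\def\SS{\mathrm{SS}}\def\RG{R\Gamma}\def\Sing{\mathrm{Sing}\,}
\newtheorem{definition}{Definition}[section]
\newtheorem{Theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\begin{document}
\title{Metric Cones and the Bi-Lipschitz Invariance of Whitney's Conditions.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a bi-Lipschitz homeomorphism between equidimensional complex analytic sets, of any dimension, matches the closures of their canonical Whitney strata of codimension at most four. We also prove that bi-Lipschitz trivial families of germs of dimension at most four are Whitney equisingular. With the bounds removed, we show that both statements are equivalent to the equimultiplicity of bi-Lipschitz trivial families, and to a single statement about algebraic cones.
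\end{abstract}

\section{Introduction}

This paper asks whether Whitney equisingularity, which is defined by limits of tangent spaces and secants, depends only on the underlying metric space. Analytic sets are complex, reduced, and carry the outer metric. Homeomorphisms are not assumed subanalytic.

L\^e and Teissier \cite{LT} for surfaces, and Giles Flores \cite{GF} in higher dimension, measure how close a germ is to a cone by the Whitney equisingularity of its specialization to the tangent cone. The theorem of \cite{GF} deals with the open stratum, and the problem left there is to control the other strata of the canonical Whitney stratification \cite{Te}. Topology is not enough to control Whitney's conditions, as Brian\c con and Speder showed \cite{BS}. At the other extreme, they hold for Mostowski's stratifications \cite{Mo}, which are trivialized by Lipschitz vector fields. The case in between, that of an arbitrary bi-Lipschitz homeomorphism, is harder because such a map has no evident effect on tangent spaces.

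For normal surfaces, Neumann and Pichon \cite{NP} recover the multiplicity and the polar curves from the metric. The multiplicity is a bi-Lipschitz invariant of all surfaces \cite{FFS}, and an ambient bi-Lipschitz invariant of hypersurfaces of $\C^4$ \cite{Sa2}. For general germs this approach stops in dimension three, where the multiplicity is no longer a bi-Lipschitz invariant \cite{BFSV}.

We show that Whitney's conditions can be invariant even though the multiplicities which characterize them are not. Our results are the following.
\begin{itemize}
\item In any dimension, bi-Lipschitz homeomorphisms match the closures of the canonical Whitney strata of codimension at most four. Bi-Lipschitz trivial families of germs of dimension at most four, with arbitrary singularities, are Whitney equisingular (theorem \ref{four}).
\item Without any bound, the only possible obstruction is an \emph{exotic cone}: an algebraic cone which is metrically a cone at a second point without being a cylinder in that direction. In particular, if all bi-Lipschitz trivial families are equimultiple, then they are all Whitney equisingular (theorem \ref{all}).
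\end{itemize}
We do not decide whether exotic cones exist in dimension five or more, so the unrestricted question remains open.

A failure of condition b) produces, by rescaling, an algebraic set which is metrically a cone but is not a cone (section 3). A Fourier transform with coefficients modulo two shows that a minimal such set has a vertex somewhere (section 4). Hodge theory and the Albanese map then locate the vertex (section 5). Limits of rescaled homeomorphisms are used as in Sampaio \cite{Sa1}, and the link between the Fourier transform and projective duality is due to Brylinski \cite{Br}. Section 5 has its origin in Prill's theorem \cite{Pr} that a cone which is a topological manifold is linear.

\section{Specialization to the tangent cone and metric cones.}

Let $V$ be a complex vector space. We write $Z^0$ for the smooth part of $Z\subset V$, and $\SS$ for the microsupport \cite{KS}. Coefficients lie in a ring $\Lambda$ which is $\Z$ or a field. The intersection complex $\I_Z$ is normalized to equal $\Lambda$ on $Z^0$; it is a topological invariant \cite{GM}. We say ``perverse'' for ``perverse up to a shift''. From \cite{Sa1} we take two facts:
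\begin{itemize}
\item A bi-Lipschitz homeomorphism between subsets of $V$ extends to a bi-Lipschitz homeomorphism of $V\times V$. We enlarge $V$ in this way without comment.
\item A bi-Lipschitz homeomorphism of analytic sets sends smooth points to smooth points. It therefore matches irreducible components.
\end{itemize}

An algebraic set $Z$ is a \emph{cone at $y$} if $Z-y$ is stable under homotheties. Its \emph{ridge} is the linear space $R(Z)=\{v\mid Z+\C v=Z\}$, and we set
\[\delta(Z)=\dim Z-\dim R(Z).\]
A cone at $y$ is also a cone at $y'$ if and only if $y-y'\in R(Z)$.

\begin{definition}
A dilation flow with center $y$ is a family $g_r(v)=\Phi(r\Phi^{-1}(v))$, $r>0$, where $\Phi$ is a bi-Lipschitz homeomorphism of $V$ with $\Phi(0)=y$. A closed analytic set stable under such a flow is a \textbf{metric cone at $y$}. An \textbf{exotic cone} is an irreducible cone $Z$ at $0$ which is a metric cone at some $y\notin R(Z)$.
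\end{definition}

\begin{lemma}\label{alg}
A metric cone is algebraic. Its singular locus and its irreducible components are stable under the same flow.
\end{lemma}
\begin{proof}
The flow preserves $Z^0$, and by continuity each connected component of $Z^0$. Every irreducible component thus contains $y$, so there are finitely many. Since $g_r$ multiplies distances by $r$ up to a fixed factor, a component of dimension $k$ has volume $O(r^{2k})$ in the ball of radius $r$. By Stoll's theorem \cite{St} it is algebraic.
\end{proof}

A homeomorphism does not send analytic arcs to analytic arcs, so we need a substitute for nearby cycles along sequences. Fix a nonprincipal ultrafilter $\omega\in\beta\N$. The ultrapower $\Lambda^*$ is faithfully flat over $\Lambda$. A uniformly bounded sequence of complexes $\F_k$ on $V$ is a complex $\F$ on $V\times\N$, and we define
\[\lim\F_k=(Rj_*\F)|_{V\times\{\omega\}},\qquad j:V\times\N\hookrightarrow V\times\beta\N.\]
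Its stalk cohomology at $v$ is the direct limit, over the balls $U$ around $v$, of the ultraproducts of the groups $H^*(U,\F_k)$. Complexes given only on balls of radii tending to infinity are extended by zero.

\begin{lemma}\label{lim}
\begin{enumerate}
\item If the $\Phi_k$ are uniformly bi-Lipschitz homeomorphisms of $V$ fixing $0$, with limit $\Phi_\infty$ along $\omega$, then $\lim\Phi_{k*}\F_k=\Phi_{\infty*}\lim\F_k$.
\item If $\F$ is constructible near $V\times\{0\}$ in $V\times\C$, and $\F_k$ is its restriction to $\tau=\tau_k$ with $\tau_k\to0^+$, then $\lim\F_k=\psi_\tau\F\otimes\Lambda^*$.
\item Over a field, $\SS(\lim\F_k)\subset\bigcap_n\overline{\bigcup_{k\ge n}\SS(\F_k)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For 1), the $\Phi_k$ extend to a homeomorphism of $V\times\beta\N$.

For 2), compute the nearby cycles $\psi_\tau$ along the positive real axis and restrict to the sequence. This gives a morphism from right to left. For a small ball $U$ around $v$ and $k$ large, $H^*(U,\F_k)$ is the cohomology of $(\psi_\tau\F)_v$. It is finitely generated, so its ultrapower is its tensor product with $\Lambda^*$.

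For 3), $\lim\F_k$ is the filtered direct limit of the products $\prod_{k\in J}\F_k$, $J\in\omega$. The microsupport of a product, or of a filtered direct limit, lies in the closure of the union of the microsupports (\cite[Ex. V.7]{KS}, \cite[\S3]{GV}).
\end{proof}

For an algebraically constructible $\F$, the specializations of $\F$ at $y$ and at infinity \cite{Ve} are the nearby cycles of its pullbacks by $(v,\tau)\mapsto y+\tau v$ and by $(v,\tau)\mapsto y+v/\tau$. We write $\Sp\,\F$ for either one.

\begin{proposition}\label{sp}
Let $Z$ be an irreducible metric cone at $y$, and $C$ its reduced tangent cone at $y$ or at infinity. Let $\F$ be $\I_Z$, or the derived direct image of a local system on $Z^0$.
\begin{enumerate}
\item The maps $\RG(Z,\F)\to\F_y$ and $\RG_{\{y\}}(Z,\F)\to\RG_c(Z,\F)$ are isomorphisms.
\item There is a bi-Lipschitz homeomorphism $\Psi$ of $V$ with $\Psi(Z)=C$.
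\item We have $\Sp\,\I_Z=\I_C$, with trivial monodromy. In the second case, $\Sp\,\F$ is the derived direct image of its restriction to $C^0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $y=0$. The complex $\G=\Phi^{-1}\F$ is conic, that is, locally constant along open real rays. This gives 1), by \cite[Prop. 3.7.5]{KS}.

As $\G$ is isomorphic to its rescalings, the rescaling of $\F$ by $\rho>0$ is $\Phi_{\rho*}\G$, where $\Phi_\rho(v)=\rho\Phi(v/\rho)$. Let $\rho$ run through a sequence tending to $\infty$ or to $0$, and put $\Psi=\Phi_\infty\Phi^{-1}$. The sets $\rho Z$ converge to $C$, which gives 2). Lemma \ref{lim} gives
\[\Sp\,\F\otimes\Lambda^*\cong\Psi_*\F\otimes\Lambda^*.\]
Since $\Psi(Z^0)=C^0$, faithful flatness proves the last assertion of 3). It also shows that $\Sp\,\I_Z$ has generic rank one and satisfies the stalk and costalk conditions characterizing $\I_C$. It is generically generated by the section $1$, which the monodromy fixes. An automorphism of $\I_C$ is determined on a dense open set, so the monodromy is trivial.
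\end{proof}

\begin{remark}\label{rem}
\begin{enumerate}
\item Over a field, the intersection complex of the specialization space has no vanishing cycles along $\tau=0$. Indeed it is simple, so $\mathrm{can}$ is onto and $\mathrm{var}$ is injective, while $\mathrm{var}\circ\mathrm{can}=0$ by 3).
\item Since $Z\cong R(Z)\times Z/R(Z)$, statements 1) and 3) also hold for $Z/R(Z)$.
\end{enumerate}
\end{remark}

\section{Whitney's conditions.}

Let $X$ have pure dimension $d$. Its \emph{canonical filtration} $X=X_d\supset X_{d-1}\supset\cdots$ is defined as follows. A point of $X_k$ lies outside $X_{k-1}$ when $X_k$ is smooth of dimension $k$ there and all the pairs $(X_j\setminus X_{j-1},X_k)$, $j>k$, satisfy condition b) there. The $X_k$ are closed analytic sets, and the connected components of their differences form the canonical Whitney stratification \cite[Ch. VI]{Te}. Recall that b) implies a).

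We will use the formulas of \cite[Thm. 3.4.2]{BMM} for characteristic cycles, in the following form. They involve only Euler characteristics, so they hold over any field. If $\F$ is perverse on an open subset of $V\times\C$ and $\SS(\F)=\bigcup T^*_{W_i}$, then:
\begin{itemize}
\item[($\psi$)] $\SS(\psi_\tau\F)$ is the union of the limits, as $c\to0$, of the conormal spaces of $W_i\cap\{\tau=c\}$ in $V$.
\item[($\phi$)] If some $W_i$ lies in $\{\tau=0\}$, then the vanishing cycles $\phi_\tau\F$ are not zero.
\end{itemize}

\begin{proposition}\label{fail}
Let $\varphi:X\to X'$ be a bi-Lipschitz homeomorphism between Whitney stratified analytic sets. Let $T\subset X$ be closed and equidimensional, with $T$ and $\varphi(T)$ unions of strata. Let $S\subset X$ be a smooth germ at $x$ whose image is the germ of the stratum $S'$ through $x'=\varphi(x)$. Suppose that $(T^0,S)$ fails condition b) at $x$. Then there are an irreducible algebraic set $Z$ and a bi-Lipschitz homeomorphism $\Phi_\infty$ of $(V,0)$ such that:
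\begin{enumerate}
\item $Z$ is not a cone at $0$, $\dim Z\le\dim T$, and $R(Z)$ contains the tangent space at $x$ to the stratum of $X$ through $x$.
\item $\Phi_\infty(T_xS)=T_{x'}S'$, and $\Phi_\infty(Z)$ is stable under positive homotheties and under translations by $T_{x'}S'$. In particular $Z$ is a metric cone at $0$.
\item If a linear form $t$ satisfies $t\circ\varphi=t$ on $X$, then $t\circ\Phi_\infty=t$ on $Z$.
\end{enumerate}
\end{proposition}
\begin{proof}
By curve selection there are holomorphic arcs $y(\tau)\in S$ and $z(\tau)\in T$ through $x$, and covectors $\xi(\tau)$, with the following properties. For $\tau\neq0$ the point $z(\tau)$ lies in $T^0$ and $\xi(\tau)$ is conormal to $T$ there, and
\[z(\tau)-y(\tau)=\tau^a v_0+\cdots,\qquad a\geq1,\qquad \langle\xi(0),v_0\rangle\ne0.\]
Let $\F$ be the pullback of $\I_T(\Q)$ by $(v,\tau)\mapsto y(\tau)+\tau^av$. It is perverse for $\tau\ne0$. Put $\G=\psi_\tau\F$. By ($\psi$), $\SS(\G)$ contains $(v_0,\lambda\xi(0))$ for all $\lambda\in\C$. A complex is conic exactly when $\mathrm{Re}\langle\xi,v\rangle=0$ on its microsupport \cite[Prop. 5.5.3]{KS}, so $\G$ is not conic. By condition a) on $X$, the covectors of $\SS(\G)$ annihilate the tangent space to the stratum through $x$, so $\G$ is constant along that space.

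Extend $\varphi$ to a bi-Lipschitz homeomorphism $\Phi$ of $V$. Choose $\tau_k\to0^+$, and put $y_k=y(\tau_k)$ and
\[\Phi_k(v)=\tau_k^{-a}\big(\Phi(y_k+\tau_k^av)-\Phi(y_k)\big).\]
Then $\Phi_{k*}\F_k$ is the rescaling of $\I_{\varphi(T)}$ around the point $\varphi(y_k)\in S'$. On bounded sets its microsupport lies in the conormal spaces of the rescaled strata of $X'$. By conditions a) and b) along $S'$, every limit $(v,\xi)$ of such conormal vectors satisfies $\xi|T_{x'}S'=0$ and $\langle\xi,v\rangle=0$. By lemma \ref{lim}, the complex $\Phi_{\infty*}\G$ is therefore conic and constant along $T_{x'}S'$.

Let $Z_{(0)}=\mathrm{supp}\,\G$. Let $Z_{(i+1)}$ be the set of points of $Z_{(i)}$ where $Z_{(i)}$ is singular or the cohomology of $\G|Z_{(i)}$ is not locally constant. This is a finite chain of closed analytic sets. They are stable under the $\Phi_\infty$-conjugates of the positive homotheties and of the translations by $T_{x'}S'$, and so are their components. If all these components were cones at $0$, then $\G$ would be conic. Let $Z$ be one which is not; it is algebraic by lemma \ref{alg}.

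Finally, the rescalings of $S$ and $S'$ converge to their tangent spaces, and $Z$ lies in the limit of the rescalings of $X$. This gives the remaining assertions.
\end{proof}

Consider the statement:
\[\mathbf{H}(n):\quad\text{every irreducible metric cone $Z$ at $y$ with $\delta(Z)\le n$ is a cone at $y$.}\]
It is trivially true for $n=0$.

\begin{corollary}\label{strata}
Assume $\mathbf H(n)$. A bi-Lipschitz homeomorphism $\varphi:X\to X'$ of sets of pure dimension $d$ matches the closures of the canonical strata of codimension at most $n$.
\end{corollary}
\begin{proof}
Remove $X_{d-n-1}\cup\varphi^{-1}(X'_{d-n-1})$ from $X$, and its image from $X'$. For reasons of topological dimension these closed sets are nowhere dense in the strata concerned. So we may suppose that all strata have codimension at most $n$, and it suffices to prove $\varphi(X_k)=X'_k$ for all $k$.

Assume that $\varphi(X_j)=X_j'$ for $j\ge k$, and let $x\in X_k$ with $\varphi(x)\notin X'_{k-1}$. Then $S=X_k$ is smooth of dimension $k$ at $x$. A failure of b) for $(X_j\setminus X_{j-1},S)$ at $x$ would give, by proposition \ref{fail}, a counterexample to $\mathbf H(n)$. So $x\notin X_{k-1}$, and we conclude by symmetry.
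\end{proof}

A \emph{family of germs of dimension $n$} is a germ $\X\subset V\times\C$ of pure dimension $n+1$ containing the axis $Y=0\times\C$ of the last coordinate $t$. It is \emph{bi-Lipschitz trivial} if there is a bi-Lipschitz homeomorphism $\varphi:\X\to\X(0)\times\C$ of germs preserving $t$ and $Y$. It is \emph{Whitney equisingular} if $Y$ is a stratum of a Whitney stratification of $\X$.

\begin{corollary}\label{fam}
Assume $\mathbf H(n)$. A bi-Lipschitz trivial family of germs of dimension $n$ is Whitney equisingular.
\end{corollary}
\begin{proof}
Give $X'=\X(0)\times\C$ a product Whitney stratification. We claim that the situation of proposition \ref{fail} cannot occur for $\varphi$ or for $\varphi^{-1}$. For $\varphi^{-1}$, all strata of $X'$ have positive dimension, so $\delta(Z)\le n$.

For $\varphi$, choose $v\in T_xS$ with $t(v)=1$, which is possible by 2) and 3). Put $Z(c)=Z\cap\{t=c\}$. The set $\Phi_\infty(Z(0))$ is stable under positive homotheties, and
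\[\Phi_\infty(Z(c))=\Phi_\infty(cv)+\Phi_\infty(Z(0)).\]
Thus $Z(c)$ is a metric cone at $cv$ of dimension at most $n$, hence a cone at $cv$. It is also at finite Hausdorff distance from $Z(0)$, which forces $Z(c)=cv+Z(0)$. So $Z$ is a cone at $0$, a contradiction. This proves the claim.

The induction of corollary \ref{strata} now shows that $\varphi$ matches the canonical filtrations. Make $Y$ a stratum of $X'$ and apply the claim with $S=Y$.
\end{proof}

\section{The dual of the specialization space.}

We recall the properties of the Fourier--Sato transform $\F\mapsto\F^\wedge$ that we need (\cite[\S3.7, Thm. 5.5.5, Ex. IX.7, Prop. 10.3.18]{KS}, \cite{Br}). It is an equivalence between monodromic perverse sheaves on a vector space and on its dual. It preserves characteristic cycles under the natural identification of the two cotangent bundles. Up to shifts, it exchanges the inverse image by a linear map with the proper direct image by the transpose.

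\begin{proposition}\label{vertex}
Assume $\mathbf H(n-1)$. An irreducible metric cone $Z$ at $0$ with $\delta(Z)=n$ is a cone at some point.
\end{proposition}
\begin{proof}
By corollary \ref{strata} the dilation flow permutes the closures of the canonical strata of codimension less than $n$, and by continuity it fixes each of them. Their ridges contain $R(Z)$. So, apart from $Z$ itself, they are cones at $0$ by $\mathbf H(n-1)$. Replace $Z$ by $Z/R(Z)$, as remark \ref{rem} allows. Now every stratum closure other than $Z$ is a cone at $0$ or a point. In both cases it is a cone at some point.

For $S\subset V$ let $\widehat S\subset V\times\C$ be the closure of $\{(\tau z,\tau)\mid z\in S,\ \tau\neq0\}$. The cone $\widehat Z$ is the specialization of $Z$ to its tangent cone at infinity. Let $\F=\I_{\widehat Z}(\mathbb F_2)$. By remark \ref{rem} we have $\phi_\tau\F=0$, and this has two consequences.

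First, by ($\phi$), every component of $\SS(\F)$ is of the form $T^*_{\widehat S}$, with $S$ the closure of a stratum of $Z$. Second, both maps
\[\F_{(0,0)}\longrightarrow(\psi_\tau\F)_0=\RG(Z,\I_Z)\longrightarrow(\I_Z)_0=\F_{(0,1)}\]
are isomorphisms, the last one by proposition \ref{sp}. So $\F$ is constant on the axis $0\times\C$.

Let $c$ be the coordinate dual to $\tau$. The transform of a constant complex is supported at the origin, so
\begin{equation}\label{van}\RG_c(\{c=1\},\F^\wedge)=0.\end{equation}
The sheaf $\F^\wedge$ is simple. Let $W$ be its support. Then $T^*_W=T^*_{\widehat S}$ for one of the sets $S$ above.

If $S\ne Z$, then $S$ is a cone at some $p$, so $\widehat S$ is stable under translations by $\C(p,1)$ and $W\subset(p,1)^\perp$.

If $S=Z$, the generic rank of $\F^\wedge$ is the multiplicity of $T^*_{\widehat Z}$ in the characteristic cycle of $\F$, which is one. A local system of rank one over $\mathbb F_2$ is trivial, so $\F^\wedge$ is a shift of $\I_W$. If $W\cap\{c=1\}$ were nonempty, its top intersection cohomology with compact supports would not vanish, contradicting (\ref{van}). Hence $W\subset(p,1)^\perp$ with $p=0$.

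In both cases $\F$ is a pullback from $(V\times\C)/\C(p,1)$. So $\widehat Z$ is stable under translations by $\C(p,1)$, which means that $Z$ is a cone at $p$.
\end{proof}

\begin{corollary}\label{step}
If $\mathbf H(n-1)$ holds and no exotic cone has $\delta=n$, then $\mathbf H(n)$ holds.
\end{corollary}

\section{Exotic cones.}

\begin{proposition}\label{noexotic}
Let $1\le n\le4$ and assume $\mathbf H(n-1)$. Then no exotic cone has $\delta=n$.
\end{proposition}

Before the proof we fix notation and establish three lemmas. Suppose that such a cone exists, and divide it by its ridge. We get a cone $Z$ of dimension $n=m+1$ with $R(Z)=0$, and a point $y\ne0$ at which 1) and 3) of proposition \ref{sp} hold. Since $Z$ is not a line, $1\le m\le3$. Put
\[\ell=\C y,\qquad D=\P Z,\qquad o=[y],\qquad B=D\setminus\{o\}.\]
We will reach a contradiction by showing that $D$ is a cone with vertex $o$.

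Choose a linear form equal to $1$ at $y$. It gives an affine chart of $D$, and a section over this chart of the $\C^*$-bundle $Z\setminus0\to D$. Let $L$ be the link of $o$ in $D$, and $C$ the reduced tangent cone of $D$ at $o$. Let $M\to D$ be the blowup of $o$, with exceptional divisor $E$, and let $\pi:M\to\P(V/\ell)$ be the projection from $o$. Write $h$ for the hyperplane class of $D$, $\epsilon$ for the class of $E$, and $\eta=h-\epsilon$ for the class defining $\pi$. Then $h\epsilon=0$. The section lifts $h$ to a class $h_c\in H^2(D,o)$.

\begin{lemma}\label{top}
\begin{enumerate}
\item With integer coefficients, the following maps are isomorphisms:
\[\RG(Z\setminus\ell,\I)\to\RG(L,\I),\qquad h_c:IH^k(B)\to IH_c^{k+2}(B).\]
\item We have $\RG(L,\I)=\RG(C\setminus0,\I_C)$ over $\Z$, and $\I_M|E=\I_E$ over $\Q$. Along the smooth part $E^0$ of $\P C$, both $M$ and the divisor $E$ are smooth.
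\item The following subsets of $D$ are empty or cones with vertex $o$: the singular locus; the support of $\mathcal H^1(\I_D)$; the set of points of $\Sing D$ where $\Sing D$ is singular or $\mathcal H^0(\I_D)|\Sing D$ is not locally constant.
\end{enumerate}
\end{lemma}
\begin{proof}
1) Let $i$ and $j$ be the inclusions of $\ell$ and $Z\setminus\ell$. The complexes $i^{-1}\I_Z$ and $i^!\I_Z$ are constant on $\ell\setminus0$. Statement 1) of proposition \ref{sp} holds at $0$ and at $y$. So the map from the stalk at $0$ to the stalk at $y$ is an isomorphism, both for $i^{-1}\I_Z$ and for the dual of $i^!\I_Z$. These complexes are therefore constant on $\ell$, and so is $i^{-1}Rj_*j^{-1}\I_Z$. Its stalks at $0$ and $y$ are the two sides of the first map.

The section gives a morphism of distinguished triangles, with $h_c$ on the left and the identity in the middle:
\begin{equation}\label{tri}
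\begin{array}{ccccc}
\RG(B,\I)[-2]&\xrightarrow{\,h\,}&\RG(B,\I)&\to&\RG(Z\setminus\ell,\I)\\
\downarrow&&\|&&\downarrow\\
\RG_c(B,\I)&\to&\RG(B,\I)&\to&\RG(L,\I).
\end{array}
\end{equation}
So $h_c$ is an isomorphism too.

2) Near $y$ the cone $Z$ is the product of $D$ with a disc, so the specialization of $\I_D$ at $o$ is $\I_C$, with trivial monodromy. Specialization preserves the stalk and the costalk at the center \cite{Ve}, which gives the first equality. The specialization space minus its axis is a $\C^*$-bundle over the blowup of the affine chart, so remark \ref{rem} gives the second. The generic rank of $\Sp\,\I_D$ is the multiplicity of $E$, which is therefore one. Near a point of $C^0\setminus 0$ the specialization space is then finite of degree one over the product of $C^0$ with a disc, hence isomorphic to it.

3) In the original exotic cone, the corresponding subsets are proper, stable under the ridge, and stable under the dilation flow. By $\mathbf H(n-1)$ they are cones at $y$ as well as at $0$.
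\end{proof}

The next proof uses the hard Lefschetz theorem and the Hodge--Riemann relations for intersection cohomology \cite{Sai}. Its second half is the classical computation of the Reidemeister torsion of a circle bundle from the Gysin sequence (compare \cite{LST}).

\begin{lemma}\label{hodge}
We have $IH^1(D,\Q)\neq0$.
\end{lemma}
\begin{proof}
Cohomology groups are rational here. Put $P^j=IH^j(L)$ for $j<m$. The stalk of $\I_Z$ at $0$ is the primitive part of $IH^*(D)$, and its stalk at $y$ is the primitive part of $IH^*(E)$. These stalks are isomorphic, so
\[IH^j_{\rm prim}(D)\cong P^j\cong IH^j_{\rm prim}(E)\quad(j<m),\qquad IH^m_{\rm prim}(D)=0.\]
The isomorphisms are restrictions to $L$, so they respect Hodge structures. Thus $P^j$ has two polarizations, given up to the usual sign by
\[q_D(\alpha,\beta)=\int_D\alpha\beta h^{m-j},\qquad q_E(\alpha,\beta)=\int_E\alpha\beta\eta^{m-1-j}.\]
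Let $T_j=q_E^{-1}q_D$, an automorphism of $P^j$.

\emph{The eigenvalues of $T_j$ are real and at least $1$.} Since $IH^{j-1}(E)\to IH^{j-1}(L)$ is onto, the Mayer--Vietoris sequence reads
\[0\to IH^j(M)\to IH^j(B)\oplus IH^j(E)\to IH^j(L).\]
So the two primitive representatives of $\alpha\in P^j$ glue to a unique $\tilde\alpha\in IH^j(M)$, and $\alpha\mapsto\tilde\alpha$ is a morphism of Hodge structures. The class $\epsilon\tilde\alpha$ is the Gysin image of $\tilde\alpha|E$, so $\epsilon^{m-j+1}\tilde\alpha=0$. The class $h^{m-j+1}\tilde\alpha$ is the image of
\[h_c\,h^{m-j}\tilde\alpha|B\ \in\ IH_c^{2m-j+2}(B)=IH^{2m-j+2}(D),\]
which is zero by primitivity. For rational $0<s<1$ the class $h-s\epsilon$ is ample. Since $h\epsilon=0$, the class $\tilde\alpha$ is primitive for it, and
\[\int_M\tilde\alpha\tilde\beta\,(h-s\epsilon)^{m-j}=q_D(\alpha,\beta)-s^{m-j}q_E(\alpha,\beta).\]
Apply the Hodge--Riemann relations on $M$ and let $s\to1$. The Hodge metric of $q_D$ is then at least that of $q_E$, as claimed.

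\emph{We have $\prod_j(\det T_j)^{(-1)^j}=1$.} Let $K$ be a perfect complex of abelian groups and $N$ the cone of a map $u:K[-2]\to K$. Suppose that
\begin{equation}\label{str}H^*(K)\otimes\Q\cong\bigoplus_{j<m}P^j\otimes\Q[u]/(u^{m-j}).\end{equation}
Then $H^j(N)=P^j$ for $j<m$, and the connecting map identifies $H^{2m-1-j}(N)$ with $u^{m-1-j}P^j$. We obtain isomorphisms $\theta_j:H^j(N)\to H^{2m-1-j}(N)$, whose alternating determinant trivializes $\det N\otimes\Q$. Up to sign this is the trivialization given by $\det N=\det K\otimes(\det K[-2])^{-1}=\Z$. It therefore sends the lattice $\det N$ onto $\Z$, so up to sign it depends only on $N$.

By lemma \ref{top}, $N=\RG(L,\I(\Z))$ arises in this way from the two pairs
\[(K,u)=(\RG(E,\I_E),\eta)\qquad\text{and}\qquad(K,u)=(\RG(B,\I),h).\]
For the first, (\ref{str}) is the hard Lefschetz theorem. For the second, $IH^k(D)\to IH^k(B)$ is bijective for $k<m$. For $k\ge m-1$, its composite with $h_c:IH^k(B)\cong IH^{k+2}_c(B)=IH^{k+2}(D)$ is the surjection $h$. So $IH^*(B)=IH^*(D)/\ker h$, which gives (\ref{str}).

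Identify $IH^{2m-1-j}(L)$ with the dual of $P^j$ by Poincar\'e duality, which specialization respects. For the first pair the connecting map is integration along the circle, so $\theta_j=\pm q_E$. For the second, (\ref{tri}) shows that the boundary of $\theta_j\alpha$ in $IH_c^{2m-j}(B)$ is $\pm h^{m-j}\alpha$, so $\theta_j=\pm q_D$. The product formula follows.

If $IH^1(D)=0$, only even $j$ contribute, because $m\le3$. Then every $T_j$ is the identity. For $j=0$ this says that $\deg D=\deg E$, that is $\eta^m=0$. So $\pi$ has fibers of positive dimension and $D$ is a cone with vertex $o$, a contradiction.
\end{proof}

In particular $m\ge2$ and $o$ is a singular point of $D$. Let $M^\circ=D^0\cup E^0$, a smooth open subset of $M$. Choose a projective resolution $\widetilde M\to M$ which is an isomorphism over $M^\circ$. Since $H^1(\widetilde M,\Q)=IH^1(D,\Q)$, the Albanese map $a:\widetilde M\to A$ is not constant. Let $F$ be a connected component of a general fiber of $\widetilde M\to a(\widetilde M)$, and put
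\[F^\circ=F\cap M^\circ,\qquad\Gamma=F\cap E^0,\qquad B_F=F^\circ\setminus\Gamma.\]
Let $U_F\subset Z^0$ and $U_\Gamma\subset C^0$ be the $\C^*$-bundles over $B_F$ and $\Gamma$. The second is the punctured normal bundle of $\Gamma$ in $F^\circ$, so the chosen section maps it, up to homotopy, to $U_F$.

\begin{lemma}\label{fiber}
The maps $H^*(U_F,\Z)\to H^*(U_\Gamma,\Z)$ and $h_c:H^k(B_F,\Z)\to H^{k+2}(F^\circ,\Gamma;\Z)$ are isomorphisms.
\end{lemma}
\begin{proof}
Liu, Maxim and Wang \cite[Prop. 5.6]{LMW} proved that a nonzero constructible complex on an abelian variety, over any field, has nonzero Mellin transform. Equivalently, its twist by some rank one local system, over some finite extension of the field, has nonzero cohomology. As in their paper, we use this to pass to the fibers.

Let $j:D^0\to M^\circ$ be the inclusion and $\mathcal Q$ the cone of $h_c:Rj_*\Z[-2]\to j_!\Z$. Let $\mathcal L$ be a local system over a field, pulled back from $A$. As in (\ref{tri}), $\RG(M^\circ,\mathcal Q\otimes^L\mathcal L)$ is a shift of the cone of
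\[\RG(Z^0,\mathcal L)\to\RG(C^0,\mathcal L).\]
By proposition \ref{sp}, 1) and 3), both sides compute the stalk at $y$ of the direct image of $\mathcal L|Z^0$, and this map is an isomorphism. Hence $R(a|M^\circ)_*\mathcal Q$ vanishes modulo every prime, and so it vanishes.

Over a dense open subset of $a(\widetilde M)$ the pair $(M^\circ,E^0)$ is a locally trivial fibration, with smooth fibers transverse to $E^0$. Taking the stalk at a point of this subset proves the lemma.
\end{proof}

\begin{proof}[Proof of proposition \ref{noexotic}]
It suffices to show that the image of $F$ in $D$ is covered by lines through $o$. By lemma \ref{fiber} in degree zero, $\Gamma$ is nonempty and connected. So $F$ has dimension $1$ or $2$.

If $F$ is a curve, then $\Gamma$ is a point and $U_F$ has the cohomology of a circle. Thus $B_F\cong\C$ and $F^\circ\cong\P^1$. As $h_c$ generates $H^2(F^\circ,\Gamma)$, this curve has degree one.

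From now on $F$ is a surface, so $m=3$ and $a(\widetilde M)$ is a curve. Consider the positive integers $n_F=h^2\cdot F$ and $n_\Gamma=\eta\cdot\overline\Gamma$. We will prove that $n_F$ divides $n_\Gamma$. This is enough, because then
\[\eta^2\cdot F=n_F-\eta\epsilon\cdot F\le n_F-n_\Gamma\le0,\]
so $\pi|F$ has fibers of positive dimension, and these give lines through $o$.

\emph{Suppose that $\Gamma$ is compact.} Then $H^3(U_F)=\Z$, the higher groups vanish, and the torsion of $H^2(U_F)$ is $\Z/n_\Gamma$. The Gysin sequence of $U_F\to B_F$ gives $H^k(B_F)=0$ for $k\ge3$, and $H^2(B_F)=\Z g$ for some $g$. So $h_cg$ generates $H^4(F^\circ,\Gamma)=H^4(F^\circ)\cong\Z$. Hence $F^\circ$ is compact and $h|B_F=\pm n_Fg$. The Gysin sequence now embeds $\Z/n_F$ in $H^2(U_F)$, so $n_F$ divides $n_\Gamma$.

\emph{Suppose that $\Gamma$ is not compact.} We first show that $\pi$ contracts every curve of $F\setminus F^\circ$. Such a curve is a component of a general fiber of $a|\widetilde\Sigma$, for a surface $\widetilde\Sigma\subset\widetilde M\setminus M^\circ$ on which $a$ is not constant. Let $\Sigma$ be the image of $\widetilde\Sigma$ in $M$; we may assume that $\pi(\Sigma)$ is not a point. It suffices to find, through a general point of $\widetilde\Sigma$, a curve contracted by both $a$ and $\pi$.
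\begin{itemize}
\item Let $\Sigma$ be a curve. The support of $\mathcal H^1(\I_M)$ has codimension at least two in $M$, and meets $E$ in codimension at least two in $E$. By lemma \ref{top} it consists of finitely many lines through $o$ and points of $E$, so it misses a general point $z\in\Sigma$. By the decomposition theorem, the fiber of $\widetilde M$ over $z$ then has $H^1(\,\cdot\,,\Q)=0$. So $a$ contracts its components, and the fibers of $\widetilde\Sigma\to\Sigma$ provide the curves.
\item Let $\Sigma$ be a surface. It comes from a component of $\Sing D$, which is a cone with vertex $o$, and $\widetilde\Sigma$ is birational to a divisor of the normalization of $D$. By lemma \ref{top}-3, the normalization is an unramified covering over a general line of this cone with $o$ removed. So the preimage of that line consists of rational curves, and $a$ contracts them.
\end{itemize}

The bundle $U_\Gamma\to\Gamma$ is topologically trivial. So there is a class $\theta\in H^1(U_F,\Z)$ with value $1$ on the meridian of $\Gamma$. The space $U_F$ is a Zariski open subset of the line bundle $\mathcal O_F(-h)$. The residues of $\theta$ along the divisors of its complement form a divisor of class zero. This gives a relation in $H^2(F,\Z)$,
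\[qh=[\overline\Gamma]+\sum r_i[C_i],\qquad q,r_i\in\Z,\]
where the $C_i$ are the curves of $F\setminus F^\circ$. Intersecting with $\eta$ we get $qn_F=n_\Gamma$.
\end{proof}

\section{The Main Theorems}

\begin{Theorem}\label{four}
\begin{enumerate}
\item A bi-Lipschitz homeomorphism between equidimensional complex analytic sets matches the closures of their canonical Whitney strata of codimension at most four. In dimension at most four it preserves the whole canonical stratification.
\item A bi-Lipschitz trivial family of germs of dimension at most four is Whitney equisingular.
\item A metric cone at $y$ of dimension at most four is a cone at $y$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Corollary \ref{step} and proposition \ref{noexotic} give $\mathbf H(4)$ by induction, and this contains 3). Statements 1) and 2) follow by corollaries \ref{strata} and \ref{fam}.
\end{proof}

Together with the main theorem of \cite{GF}, this gives a metric criterion which controls all the strata of the specialization space.

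\begin{corollary}
Let $(X,0)$ be equidimensional of dimension at most four, with reduced tangent cone. If its specialization $\X$ to the tangent cone is bi-Lipschitz trivial, then $\X$ has a Whitney stratification with the parameter axis as a stratum, and $(X,0)$ has no exceptional cones.
\end{corollary}

\begin{Theorem}\label{all}
The following statements, each taken in all dimensions, are equivalent:
\begin{enumerate}
\item There is no exotic cone.
\item Bi-Lipschitz homeomorphisms of equidimensional complex analytic sets preserve the canonical Whitney stratification.
\item Every bi-Lipschitz trivial family is Whitney equisingular.
\item Every bi-Lipschitz trivial family $\X$ has constant multiplicity along $Y$.
\end{enumerate}
\end{Theorem}
\begin{proof}
If 1) holds, corollary \ref{step} gives $\mathbf H(n)$ for all $n$, hence 2) and 3). By Hironaka's theorem \cite{Hi} the multiplicity is constant along Whitney strata, so 3) implies 4).

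Suppose that 1) fails. Choose an exotic cone $Z$ with $\delta(Z)$ minimal, and let it be a metric cone at $y\notin R(Z)$. Let $\Psi:Z\to C$ be the map of proposition \ref{sp} onto the tangent cone at $y$. As $R(C)\supset R(Z)+\C y$, the irreducible cone $C$ is not exotic. Now $Z$ is a metric cone at every point of $\C y$, so $\Psi(\C y)\subset R(C)$. We can therefore define homeomorphisms of $Z$ by
\[f_t(z)=\Psi^{-1}\big(\Psi(z)+\Psi(ty)-\Psi(0)\big),\qquad t\in\C.\]
We have $f_t(0)=ty$, and $(z,t)\mapsto(f_t(z)-ty,t)$ is bi-Lipschitz. So the family $\{(z,t)\mid z+ty\in Z\}$ is bi-Lipschitz trivial.

A point of a cone whose multiplicity equals the degree lies in the ridge. Thus the multiplicity of $Z$ at $ty$ drops for $t\ne0$, and 4) fails. If 2) held, the maps $f_t$ would place the line $\C y$ in a single canonical stratum of $Z$, against Hironaka's theorem. So 2) fails as well.
\end{proof}

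\section{Conclusion}

Sections 2 to 4 are valid in every dimension. The bound four enters only through the condition $m\le3$ of section 5. It ensures that the only odd term in the product $\prod(\det T_j)^{(-1)^j}$ lies in degree one, and that the Albanese fibers are curves or surfaces. From dimension five on, primitive cohomology of degree three could compensate the even terms, and we have not excluded this. By theorem \ref{all}, deciding whether an exotic cone exists would settle the bi-Lipschitz invariance of Whitney's conditions in general.

\end{document}
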